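\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{exmple}[thrm]{Example}
\DeclareMathOperator{\vol}{vol}

\title{The Loomis--Whitney inequality for big classes\\ and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Loomis--Whitney inequality of Lehmann and Xiao for big $(1,1)$-classes, including transcendental classes and the equality case. Apart from the basic properties of the positive products appearing in the statement, the proof uses only the classical Hodge index theorem and Bertini's theorem.
\end{abstract}

\section{Introduction}

The Loomis--Whitney inequality \cite{LW49} bounds the volume of a convex body in terms of its projections to the coordinate hyperplanes, and boxes attain the bound. Lehmann and Xiao \cite{LX17} found a counterpart in complex geometry. A convex body becomes a big $(1,1)$-class $L$, a coordinate direction becomes a map $f_i$ to a curve, and the volume of a projection becomes the restricted volume $\vol_{f_i}(L)$ along a general fiber (see Section~\ref{sec LW}). The purpose of this note is to simplify the proof of their theorem.

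\begin{thrm}[{\cite[Theorems 1.2 and 8.1]{LX17}}]\label{main}
Let $X$ be a smooth complex projective variety of dimension $n$, with a birational map $(f_1,\dots,f_n):X\dashrightarrow C_1\times\dots\times C_n$ to a product of curves. Every big class $L\in H^{1,1}(X,\mathbb R)$ satisfies
\begin{equation}\label{LW}
\left(\frac{\vol(L)}{n!}\right)^{n-1}\le\ \prod_{i=1}^n\frac{\vol_{f_i}(L)}{(n-1)!}.
\end{equation}
When the $f_i$ are morphisms, with fiber classes $F_i$, equality holds if and only if the positive part of $L$ has the form $P(L)=\sum_i a_iF_i$ with real coefficients $a_i>0$.
\end{thrm}

In \cite{LX17} this is deduced in a few lines from the Khovanskii--Teissier inequality for big classes and its equality case \cite[Section 3]{LX19}. The difficulty lies in that equality case. Its proof rests on the Diskant inequality, which comes from the differentiability of the volume \cite{BFJ09}, and on the characterization of the positive part by its volume \cite{FL17}. For transcendental classes it also uses Witt Nystr\"om's Morse inequality \cite{WN19}. We replace all of these by a single quadratic inequality, Lemma~\ref{lem hodge}.

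\begin{center}
\begin{tabular}{c|c|c}
 & \cite{LX17,LX19} & This note\\ \hline
inequality & Khovanskii--Teissier inequality & Lemma~\ref{lem hodge} for $k=n$\\ \hline
equality case & \begin{tabular}{@{}c@{}}differentiability, Diskant inequality,\\ characterization of $P(L)$\end{tabular} & Lemma~\ref{lem hodge} for $k=n,\dots,2$\\ \hline
transcendental $L$ & transcendental Morse inequality & no further argument
\end{tabular}
\end{center}

Several other approaches to equality in the Khovanskii--Teissier inequality are known. For big divisors and nef $b$-divisors, see \cite{Cut21,DF20}, which again use Diskant inequalities, and \cite[\S1.3.4]{HX25}, which uses Newton--Okounkov bodies. For nef and big $(1,1)$-classes, Fu and Xiao \cite{FX14} use Monge--Amp\`ere equations. For nef classes, Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX26} recently proved a broad generalization of the inequality \eqref{LW} itself, using Yau's theorem in the transcendental case.

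The closest work is that of Hu and Xiao \cite[\S1.3.2]{HX25}. They settle the equality case for \emph{nef} and big classes by an induction based on the mixed Hodge index theorem, and they trace this induction to Fenchel's work on convex bodies (see \cite[Theorem 7.6.9]{Sch14}). The induction in Section~\ref{sec mink} is a version of theirs. Their proportionality theorem does not directly give Theorem~\ref{main}: the class $P(L)$ is not known in advance to be nef, and nef approximations of $L$ need not attain equality.

Our observation is that one can pass to the limit \emph{before} running the induction. The Hodge index inequality survives the limit, and the induction needs nothing stronger. Nondegeneracy, which may be lost in the limit, is used only once, on $X$ itself. So no stability estimate is required, and the positive part appears automatically in the last step.

\section{Preliminaries}

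Throughout, $X$ is a smooth complex projective variety of dimension $n$. A class in $H^{1,1}(X,\mathbb R)$ is \emph{nef} if it is a limit of K\"ahler classes, and \emph{big} if it contains a K\"ahler current. We assume $n\ge2$. For $n=1$ both sides of \eqref{LW} equal $1$, and every big class is a positive multiple of the class of a point.

\subsection{The Hodge index theorem}

Let $Z$ be a connected compact K\"ahler manifold of dimension $k\ge2$, and let $M$ be a K\"ahler class on $Z$. The Hodge index theorem \cite[\S6.3.2]{Voi02} says that the form $(x,y)\mapsto x\cdot y\cdot M^{k-2}$ on $H^{1,1}(Z,\mathbb R)$ is nondegenerate and has exactly one positive eigenvalue. It is therefore negative definite on the orthogonal complement of $M$, which gives
\begin{equation}\label{HIT}
(x\cdot M^{k-1})^2\ \ge\ (x^2\cdot M^{k-2})\,(M^k)\qquad\text{for all }x\in H^{1,1}(Z,\mathbb R).
\end{equation}
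By continuity, \eqref{HIT} also holds for nef $M$.

\subsection{Positive products}

We recall the construction in \cite[Theorem 3.5 and its proof]{BDPP13}. Let $L$ be big. Resolving a K\"ahler current in $L$ with logarithmic poles gives a smooth projective modification $\mu$ of $X$ and a decomposition $\mu^*L=A+[E]$, with $A$ nef and $E$ effective. These decompositions form a directed family, and the positive products $\langle L^j\rangle$ are the limits of $\mu_*(A^j)$ along it. In particular, there is one sequence of modifications $\mu_m:X_m\to X$ and nef classes $A_m$ on $X_m$ such that
\begin{equation}\label{posprod}
\langle L^j\rangle=\lim_{m\to\infty}\mu_{m*}(A_m^j)\quad\text{in }H^{j,j}(X,\mathbb R),\qquad 0\le j\le n.
\end{equation}
The volume is $\vol(L)=\langle L^n\rangle>0$, and the positive part is $P(L)=\langle L\rangle$.

The following standard properties (see \cite{Bou04} and \cite[Section 1]{BEGZ10}) will be used only to resolve the maps $f_i$ and for the easy direction of the equality case.
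\begin{itemize}
\item[(a)] If $\phi:X'\to X$ is a smooth modification, then $\phi^*L$ is big and $\phi_*\langle(\phi^*L)^j\rangle=\langle L^j\rangle$.
\item[(b)] We have $\langle L^j\rangle=\langle P(L)^j\rangle$, and this is the cup product $P(L)^j$ when $P(L)$ is nef.
\end{itemize}

\section{Positive products and Minkowski's inequality}\label{sec mink}

\subsection{The Hodge index inequality in the limit}

Fix a big class $L$ and a sequence as in \eqref{posprod}. We adjoin a formal symbol $\ell$ standing for the sequence $(A_m)$, and set
\[
W=\mathbb R\ell\oplus H^{1,1}(X,\mathbb R).
\]
An element $x=c\ell+\beta$ of $W$ determines a class $x_m=cA_m+\mu_m^*\beta$ on each $X_m$. Define the product of $n$ elements of $W$ to be the limit of the corresponding intersection numbers on $X_m$. By \eqref{posprod} and the projection formula the limit exists. It is the symmetric multilinear form given by
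\[
\ell^{\,j}\cdot\beta_1\cdots\beta_{n-j}=\langle L^j\rangle\cdot\beta_1\cdots\beta_{n-j},\qquad \beta_i\in H^{1,1}(X,\mathbb R).
\]
This is a finite-dimensional version of the $b$-divisor viewpoint of \cite{BFJ09,DF20}.

\begin{lem}\label{lem hodge}
Let $h$ be the class of a very ample divisor on $X$, and let $M=c\ell+N$ with $c\ge0$ and $N$ nef. For $2\le k\le n$ and every $x\in W$,
\begin{equation}\label{key}
(x\cdot M^{k-1}\cdot h^{n-k})^2\ \ge\ (x^2\cdot M^{k-2}\cdot h^{n-k})\,(M^k\cdot h^{n-k}).
\end{equation}
\end{lem}

\begin{proof}
Embed $X$ in projective space by the given divisor. Let $Z\subset X_m$ be the preimage of a general linear subspace of codimension $n-k$. By Bertini's theorems $Z$ is smooth and irreducible of dimension $k$ (for irreducibility see \cite[Theorem 3.3.1]{Laz04}), and its class is $(\mu_m^*h)^{n-k}$. Apply \eqref{HIT} to $x_m|_Z$ and the nef class $M_m|_Z$, and let $m\to\infty$.
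\end{proof}

\subsection{Minkowski's inequality}

In convex geometry, Minkowski's first inequality bounds a mixed volume from below, and homothetic bodies attain the bound. We now prove the analogue that we need.

\begin{prop}\label{prop mink}
Let $L$ be big and let $H$ be nef with $H^n>0$. Then
\[
\langle L^{n-1}\rangle\cdot H\ \ge\ \vol(L)^{(n-1)/n}\,(H^n)^{1/n}.
\]
If equality holds, then $P(L)$ is a positive multiple of $H$.
\end{prop}

\begin{proof}
Rescale $H$ so that $H^n=\vol(L)$, and choose a very ample class $h$ such that $h-H$ is nef. For $0\le t\le1$ put
\[
D=H-\ell,\qquad M_t=(1-t)\ell+tH,\qquad p_k(t)=M_t^k\cdot h^{n-k}.
\]
Since intersection numbers of nef classes are nonnegative, for $0<t\le 1$ we have
\[
p_k(t)\ \ge\ t^k\,H^k\cdot h^{n-k}\ \ge\ t^k\,H^n\ >\ 0.
\]
Moreover $p_n(0)=p_n(1)=\vol(L)>0$, and for $k\ge 2$
\begin{equation}\label{deriv}
p_k'(t)=k\,D\cdot M_t^{k-1}\cdot h^{n-k},\qquad
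p_k''(t)=k(k-1)\,D^2\cdot M_t^{k-2}\cdot h^{n-k}.
\end{equation}

\emph{The inequality.} Taking $k=n$, $M=M_t$ and $x=D$ in \eqref{key} gives $p_np_n''\le\frac{n-1}{n}(p_n')^2$. Hence $\log p_n$ is concave on $[0,1]$. It takes the same value at both endpoints, so
\[
n\left(\langle L^{n-1}\rangle\cdot H-\vol(L)\right)=p_n'(0)\ \ge\ 0,
\]
with equality only if $p_n$ is constant.

\emph{The equality case.} Suppose that $p_k$ is constant for some $2\le k\le n$, so that both quantities in \eqref{deriv} vanish. Apply \eqref{key} with $M=M_t$ and $x=\beta+sD$, where $\beta\in H^{1,1}(X,\mathbb R)$ and $s\in\mathbb R$. It reads
\[
(\beta\cdot M_t^{k-1}\cdot h^{n-k})^2\ \ge\ p_k(t)\left(\beta^2\cdot M_t^{k-2}\cdot h^{n-k}+2s\,\beta\cdot D\cdot M_t^{k-2}\cdot h^{n-k}\right).
\]
This holds for every real $s$, so the coefficient of $s$ vanishes:
\begin{equation}\label{kernel}
\beta\cdot D\cdot M_t^{k-2}\cdot h^{n-k}=0\qquad\text{for all }\beta\in H^{1,1}(X,\mathbb R),\ 0<t\le1.
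\end{equation}
For $\beta=h$ this says that $p_{k-1}'(t)=0$. Thus $p_{k-1}$ is constant as well.

If equality holds in the proposition, then $p_n$ is constant, and hence so are $p_{n-1},\dots,p_2$. For $k=2$, equation \eqref{kernel} becomes
\[
\beta\cdot\bigl(H-P(L)\bigr)\cdot h^{n-2}=0\qquad\text{for all }\beta\in H^{1,1}(X,\mathbb R).
\]
The form defined by $h^{n-2}$ on $H^{1,1}(X,\mathbb R)$ is nondegenerate by the Hodge index theorem. Therefore $P(L)=H$.
\end{proof}

\section{Projection volumes and the Loomis--Whitney inequality}\label{sec LW}

\subsection{Projection volumes}

In the setting of Theorem~\ref{main}, let $\phi:X'\to X$ be a smooth projective modification on which every $f_i$ becomes a morphism, and let $F_i$ be the class of a general fiber of $f_i\circ\phi$. Following \cite{LX17}, we set
\[
\vol_{f_i}(L)=\langle(\phi^*L)^{n-1}\rangle\cdot F_i.
\]
By (a) and the projection formula, this does not depend on $\phi$. Each $F_i$ is the pullback of the class of a point on a curve, so it is nef and $F_i^2=0$. Birationality gives $F_1\cdots F_n=1$. Thus a class $H=\sum_i a_iF_i$ satisfies
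\begin{equation}\label{box}
H^n=n!\prod_j a_j,\qquad H^{n-1}\cdot F_i=(n-1)!\prod_{j\ne i}a_j.
\end{equation}

\subsection{Loomis--Whitney inequality}

It remains to test $L$ against a suitable class $\sum_i a_iF_i$, the analogue of a box. This step is taken from \cite{LX17}, where it is traced to the mixed volume method of \cite{Zha99}.

\begin{proof}[Proof of Theorem~\ref{main}]
By (a) we may replace $(X,L)$ with $(X',\phi^*L)$, taking $\phi$ to be the identity when the $f_i$ are already morphisms. Write $v_i=\langle L^{n-1}\rangle\cdot F_i$. For all $a_1,\dots,a_n>0$, Proposition~\ref{prop mink} and \eqref{box} give
\begin{equation}\label{test}
\sum_i a_iv_i\ \ge\ \vol(L)^{(n-1)/n}\Bigl(n!\prod_i a_i\Bigr)^{1/n}.
\end{equation}
Letting one $a_i$ tend to infinity shows that $v_i>0$. Now take $a_i=1/v_i$ and raise \eqref{test} to the $n$th power:
\[
n^n\prod_i v_i\ \ge\ n!\,\vol(L)^{n-1}.
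\]
Dividing by $(n!)^n$ gives \eqref{LW}. If equality holds, then Proposition~\ref{prop mink} shows that $P(L)$ is a positive multiple of $\sum_i F_i/v_i$.

Conversely, suppose that $P(L)=\sum_i a_iF_i$ with $a_i>0$. This class is nef, so by (b) and \eqref{box} both sides of \eqref{LW} equal $(a_1\cdots a_n)^{n-1}$.
\end{proof}

\begin{rmk}
The same proof describes equality when the $f_i$ are only rational maps: it holds if and only if $P(\phi^*L)=\sum_i a_iF_i$ on $X'$ for some $a_i>0$.
\end{rmk}

\begin{exmple}
The following example explains the role of the ample class $h$. Let $X$ be the blow-up of $(\mathbb P^1)^n$ at a point, with exceptional divisor $E$, and let $H=\sum_i F_i$. For small $\epsilon>0$ the class $L=H-\epsilon E$ is ample, with $\vol(L)=n!-\epsilon^n$ and $\vol_{f_i}(L)=(n-1)!$. So \eqref{LW} is strict, but only by a term of order $\epsilon^n$. For $n\ge3$ the class $E$ lies in the kernel of the form defined by $H^{n-2}$, so that form cannot distinguish $L$ from $H$. The induction in Proposition~\ref{prop mink} trades the factors $M_t$ for $h$ one at a time, until it reaches a form with no kernel.
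\end{exmple}

\end{document}
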